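\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ul}{\underline{l}}
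\newcommand{\uth}{\underline{\theta}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\Qreg}{\mathbb{Q}\textrm{-reg}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}
\title[Transcendental generic vanishing thresholds]{Transcendental generic vanishing thresholds\\ on abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which real numbers occur as generic vanishing thresholds on polarized abelian varieties. On abelian surfaces these thresholds are rational or quadratic. We show that in higher dimension the base--point freeness threshold of Jiang and Pareschi can be transcendental, and can for instance be $\pi$ divided by an integer. More generally, let $\xi$ be an irrational number that is not a Liouville number and whose digits can be computed in linear space. Then $\xi$ is the threshold of a vector bundle on a power of an elliptic curve, and $\xi+1$ is the real continuous CM--regularity of this bundle. If $\xi>0$, then $\xi/k$ is a base--point freeness threshold for some integer $k$. Conversely, every irrational threshold is computable and is not a Liouville number.
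\end{abstract}

\maketitle

\section{Introduction}

On a polarized abelian variety $(X,\ul)$, the vanishing of the higher cohomology of a coherent sheaf $\cF$ makes sense for rational twists. The point at which this vanishing sets in is the \emph{threshold}
\[
\tau_{\ul}(\cF):=\inf\{t\in\Q\mid \cF\langle t\ul\rangle\textrm{ is IT}_0\}.
\]
One gets the same number if IT$_0$ is replaced by GV. The basic example is the \emph{base--point freeness threshold} $\beta(\ul):=\tau_{\ul}(\cI_0)$ of Jiang--Pareschi \cite{JP}, where $\cI_0$ is the ideal of the origin. The polarization is base--point free exactly when $\beta(\ul)<1$, and Caucci \cite{Cau} proved that it satisfies $N_p$ when $\beta(\ul)<\frac1{p+2}$. A close relative is the real version of Mustopa's continuous CM--regularity \cite{Mus}, introduced by Raychaudhury in \cite{Ray}. For a vector bundle $\cE$ it is defined through the cohomological rank functions by
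\[
\Qreg_{\ul}(\cE):=\inf\{t\in\Q\mid h^i_{\cE}((t-i)\ul)=0\textrm{ for all }i\geq1\}.
\]
The generic vanishing theorem of \cite{Ray} gives (see Corollary 4.3 and Lemma 4.4 there)
\begin{equation}\label{ray}
\tau_{\ul}(\cE)+1\leq\Qreg_{\ul}(\cE).
\end{equation}

These invariants are defined as infima, and no method to determine them is known in general. Nef thresholds of line bundles are always algebraic, by the Nakai--Moishezon criterion for real classes \cite{CP}. This suggests the following.

\begin{question}\label{q}
Which real numbers occur as $\beta(\ul)$, as $\tau_{\ul}(\cF)$, or as $\Qreg_{\ul}(\cE)$? Are they algebraic?
\end{question}

Caucci raised the possibility of irrational values of $\beta$ in \cite[Remark 2.3]{Cau}. The following is now known.
\begin{itemize}
\item[--] The thresholds of line bundles are roots of their Hilbert polynomials, and may be irrational (\cite[Example 4.1]{JP}).
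\item[--] Ito \cite{Ito} found abelian surfaces on which $\beta(\ul)$ is a quadratic irrational. Li, Song and Wang did so independently, see the account in \cite{Lah}.
\item[--] On abelian surfaces the cohomological rank functions are piecewise polynomial (Lahoz \cite{Lah}, Polishchuk \cite{Pol}), and all thresholds are rational or quadratic (\cite[Corollary E]{Lah}).
\item[--] Huang--Jiang--Lahoz--Yang \cite{HJLY} constructed a sheaf on an abelian threefold whose first rank function has infinitely many critical points. Its threshold $(\sqrt{13}-3)/2$ is again quadratic.
\end{itemize}

We show that in high dimension the thresholds need not be algebraic, and we come close to determining which numbers occur.

\begin{definition}\textbf{(Tame numbers)} An irrational real number $\xi$ is \emph{tame} if
\begin{itemize}
\item[(1)] it is not a Liouville number: there is $\kappa$ with $|\xi-a/b|\geq b^{-\kappa}$ for all integers $a$ and $b\geq 2$;
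\item[(2)] there is an algorithm which, given $n$, finds an integer $a$ with $|\xi-a2^{-n}|\leq2^{-n}$ using $O(n)$ bits of memory.
\end{itemize}
\end{definition}

Every real algebraic irrational is tame, by Liouville's inequality and bisection. So are $e$ and $\pi$. For these, (2) follows by summing the usual series, and (1) follows from the continued fraction of $e$ and from Mahler's theorem \cite{Mah}. Our main result is the following.

\begin{thmx}\label{A}
For every tame number $\xi>0$ there are a polarized abelian variety $(X,\ul)$ and an integer $k\geq1$ such that $\beta(\ul)=\xi/k$. In particular, the base--point freeness threshold can be transcendental, and it can generate any prescribed real number field.
\end{thmx}

For vector bundles we can prescribe the value exactly.

\begin{thmx}\label{B}
There is an elliptic curve $E$ with the following property. For every tame number $\xi$ there are an integer $g$ and a vector bundle $\cE$ on $E^g$ such that, for the product principal polarization $\uth$,
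\[
\tau_{\uth}(\cE)=\xi\qquad\textrm{and}\qquad\Qreg_{\uth}(\cE)=\xi+1.
\]
\end{thmx}

Apart from the bound on the memory, tameness is necessary.

\begin{thmx}\label{C}
Let $\cF$ be a coherent sheaf on a polarized abelian variety $(X,\ul)$. If $\tau_{\ul}(\cF)$ is finite and irrational, then it is computable and it is not a Liouville number.
\end{thmx}

We record two consequences of Theorem \ref{A}. If $L$ is globally generated, let $M_L$ be the kernel of its evaluation map. The threshold of $M_L$ governs the multiplication maps of sections of $L$.

\begin{corx}\label{D}
There is an ample and globally generated line bundle $L$ on an abelian variety such that $\tau_{\ul}(M_L)$ is transcendental and the function $t\mapsto h^1_{\cI_0}(t\ul)$ is not piecewise polynomial.
\end{corx}

We now describe the proofs of Theorems \ref{A} and \ref{B}. We consider finite systems of linear equations whose unknowns are sections of a semihomogeneous bundle $W$ of slope $t$ on $E^g$. When $t$ is close to $\xi$, a Fourier--Mukai equivalence turns $W$ into a bundle $W'$ of much smaller rank, and $H^0(W)$ contains a very large number of independent copies of $H^0(W')$. A small system for $W$ can therefore imitate a much larger system for $W'$, provided that the larger one is described by a program. We choose the program so that the larger system in turn imitates a still larger one, and so on. A single finite system then carries out infinitely many tests, which compare $t$ with $\xi$ to higher and higher precision. In a second step we encode an arbitrary system, first in the ideal of a finite set of torsion points and then in the ideal of one point.

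The self--simulation is modelled on the fixed--point tile sets of Durand--Romashchenko--Shen \cite{DRS}, which rest on Kleene's recursion theorem. Turing machines were used by Grabowski \cite{Gra} to prescribe $L^2$--Betti numbers. In the example of \cite{HJLY}, the accumulation of critical points comes from one hyperbolic element of $SL_2(\Z)$; we use an infinite word in $SL_2(\Z)$ which need not be periodic. For the use of semihomogeneous bundles to compute thresholds, see Alvarado--Pareschi \cite{AP}.

Our abelian varieties are not simple and have very large dimension, and we do not control the integer $k$ in Theorem \ref{A}. We do not know the smallest dimension in which a threshold can be transcendental.

\subsection{Organization} In \S\ref{s2} we collect the facts on thresholds that we need, and prove Theorem \ref{C}. Systems of equations and their renormalization are the subject of \S\ref{s3}. The self--simulating system is built in \S\ref{s4}. We prove Theorem \ref{B} in \S\ref{s5}, and Theorem \ref{A} and Corollary \ref{D} in \S\ref{s6}.

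\subsection{Conventions} The ground field is $\C$. Multiplication by $n$ on an abelian variety is written $[n]$. The \emph{class} of a vector bundle $W$ is $c_1(W)/\rk W\in N^1(X)_\Q$, and $W_z$ is its fibre at $z$. A family of subspaces of a vector space is \emph{independent} if its sum is direct.

\section{Thresholds on abelian varieties}\label{s2}

\subsection{Definitions and first properties} Let $(X,\ul)$ be a polarized abelian variety of dimension $g$, and let $L$ represent $\ul$. A sheaf is IT$_0$ if none of its twists by $\Pic^0(X)$ has higher cohomology. For $\underline n\in N^1(X)_\Q$, one says that $\cF\langle\underline n\rangle$ is IT$_0$ if $[b]^*\cF\otimes N$ is IT$_0$, where $N$ is a line bundle of class $b^2\underline n$. The rank function $h^i_\cF(\frac ab\ul)$ is $b^{-2g}$ times the value of $h^i$ on a general twist of $[b]^*\cF\otimes L^{ab}$ by $\Pic^0(X)$. We use the following facts.

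\begin{itemize}
\item[(F1)] The property IT$_0$ can be checked after pulling back by an isogeny. The set of classes $\underline n$ for which $\cF\langle\underline n\rangle$ is IT$_0$ is open in $N^1(X)_\Q$, and is stable under adding nef classes (\cite[\S5]{JP}, \cite[Proposition 3.4]{Cau}).
\item[(F2)] Every $\underline n\in N^1(X)_\Q$ is the class of a simple semihomogeneous bundle $W$, which is unique up to $\Pic^0(X)$. For sufficiently divisible $n$, the bundle $[n]^*W$ is a direct sum of copies of a line bundle (\cite[\S\S6--7]{Muk78}). Hence $\cF\langle\underline n\rangle$ is IT$_0$ if and only if $\cF\otimes W$ has no higher cohomology for all such $W$.
\item[(F3)] The functions $h^i_\cF(t\ul)$ with $i>0$ vanish for $t>\tau_{\ul}(\cF)$. They do not all vanish on any open interval to the left of $\tau_{\ul}(\cF)$ (\cite[Proposition 5.3]{JP}).
\item[(F4)] Let $\mathcal P$ be the Poincar\'e bundle and $\varphi_{\ul}:X\to\hat X$ the isogeny given by $\ul$. Put $\cF^-=\varphi_{\ul}^*\Phi_{\mathcal P}(\cF)$ and $\cF^+=\varphi_{\ul}^*\Phi_{\mathcal P^\vee}(\cF^\vee)$, all functors being derived. By \cite[Proposition 2.3]{JP}, for rational $t>0$ we have
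\[
h^i_\cF(-t\ul)=\frac{t^g}{\chi(\ul)}\,h^i_{\cF^-}(t^{-1}\ul),\qquad h^i_\cF(t\ul)=\frac{t^g}{\chi(\ul)}\,h^{g-i}_{\cF^+}(t^{-1}\ul).
\]
\end{itemize}

\subsection{Proof of Theorem \ref{C}} Put $\tau=\tau_{\ul}(\cF)$. Replacing $\ul$ by a multiple, we may assume that $L$ is very ample.

The data $X$, $L$, $\cF$ are defined over a finitely generated field. The sheaf $\cG=[b]^*\cF\otimes L^{ab}$ is IT$_0$ if and only if the sheaves $R^i\Phi_{\mathcal P}(\cG)$ vanish for $i>0$, and this can be decided with Gr\"obner bases over that field. So one can decide whether $a/b>\tau$, and $\tau$ is computable.

Now let $|a/b-\tau|\leq1$ with $b\geq2$. The implied constants below depend only on $X$, $L$, $\cF$. Let $\zeta\in\Pic^0(X)$ and $1\leq i\leq g+1$. By the projection formula, the cohomology of $\cG^{\pm}\otimes\zeta\otimes L^{-i}$ is, up to a shift, that of $\cG\otimes V$ or of $\cG^\vee\otimes V$. Here $V$ is a semihomogeneous bundle whose rank and class depend only on $i$, the class being a multiple of $\ul$ (see \cite[\S3]{Muk81}). In the derived category, $\cF$ is a direct summand of a bounded complex of direct sums of powers of $L$. Hence this cohomology has total dimension $O(b^{2g})$.

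Choose a finite map $f:X\to\PP^g$ with $f^*\cO(1)=L$. By the Koszul resolutions, the total dimension of the cohomology of $f_*(\cG^\pm\otimes\zeta)\otimes\Omega^j(j)$ is $O(b^{2g})$ too. By Beilinson's theorem \cite{Bei}, $f_*(\cG^\pm\otimes\zeta)$ is therefore represented by a complex of direct sums of $\cO,\dots,\cO(-g)$ of total rank $O(b^{2g})$.

Over a fixed polynomial ring, a module with generators and relations in a fixed range of degrees has regularity bounded by a polynomial in the number of generators \cite{CFN}. We apply this to the cokernels of the differentials. It follows that their images, and then the cohomology sheaves, have regularity at most $b^{O(1)}$. The bound does not depend on $\zeta$. So there is an integer $1\leq m\leq b^{O(1)}$ such that $\mathcal H\otimes L^m$ is IT$_0$ for every cohomology sheaf $\mathcal H$ of $\cG^\pm$.

For $t\geq m$, each rank function of $\cG^\pm$ is then the Hilbert polynomial of one of the sheaves $\mathcal H$. By (F4), each $h^i_\cF(t\ul)$ is a polynomial on each of the two open intervals of length $1/(mb^2)$ adjacent to $a/b$. By (F3), neither interval contains $\tau$. Thus $|\tau-a/b|\geq1/(mb^2)$.\qed

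\section{Systems of equations and their renormalization}\label{s3}

From now on $E$ is a fixed elliptic curve over $\Q$ whose group $T$ of rational torsion points is $\Z/2\times\Z/8$ (see \cite{Kub}). This choice matters only from \S\ref{s5} on. We write $o$ for the origin, and $x,y$ for Weierstrass coordinates defined over $\Q$. They have poles of order $2$ and $3$ at $o$.

We use the standard theory of bundles on $E$ (\cite{At}, \cite{Muk81}). If $V,V'$ are semistable with $\mu(V)<\mu(V')$, then $\mathrm{Ext}^1(V,V')=0$. Every element of $SL_2(\Z)$, acting on pairs (rank, degree), is induced by an autoequivalence of $\mathbf D(E)$ defined over $\Q$. Autoequivalences take stable sheaves to shifts of stable sheaves.

\subsection{Definition and first properties} A \emph{standard bundle of slope $t$} on $E^g$ is a bundle $W=W_1\boxtimes\dots\boxtimes W_g$ with all $W_i$ stable of slope $t$. These are the simple semihomogeneous bundles of class $t\uth$. Let $x_i,y_i$ be the coordinates on the $i$--th factor.

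\begin{definition}\textbf{(Systems)} A \emph{system} $\Sigma$ on $E^g$ consists of finitely many unknowns and finitely many equations between them, each of one of the following \emph{types}:
\[
u=v,\qquad u+v=w,\qquad x_iu=v,\qquad y_iu=v\qquad(1\leq i\leq g).
\]
For a vector bundle $W$, let $\Sol(\Sigma,W)$ be the space of solutions with all unknowns in $H^0(W)$. The \emph{threshold} $\tau(\Sigma)$ is the infimum of the slopes of the standard bundles $W$ with $\Sol(\Sigma,W)\neq0$.
\end{definition}

An unknown may be repeated in an equation, so $u=0$ is expressed by $u+u=u$.

\begin{lemma}\label{growth}
Suppose that $\Sol(\Sigma,W_0)\neq0$ for a standard bundle $W_0$ of slope $s$. Then for every rational $t>s$ there is a standard bundle $W$ of slope $t$ with $\dim\Sol(\Sigma,W)\geq(t-s)^g\rk W$.
\end{lemma}

\begin{proof}
We have $\Sol(\Sigma,W)=H^0(\cK\otimes W)$, where $\cK$ is the torsion--free sheaf of local solutions in $\cO_{E^g}$. Take any standard $W$ of slope $t$. Choose $n$ such that $[n]^*W_0$ and $[n]^*W$ are sums of copies of line bundles $L_0$ and $L_1$. Then $L_0^{-1}$ injects into $[n]^*\cK$, so
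\[
h^0([n]^*(\cK\otimes W))\geq h^0(L_1\otimes L_0^{-1})\rk W=n^{2g}(t-s)^g\rk W.
\]
The left side is the sum of $h^0(\cK\otimes W\otimes\zeta)$ over the $n^{2g}$ line bundles $\zeta$ of order dividing $n$.
\end{proof}

In the rest of this section $g=1$. For a type $\alpha$ with $k$ entries ($k=2$ or $3$), let $R_\alpha(W)\subseteq H^0(W)^k$ be the solution space of one equation of type $\alpha$ in distinct unknowns.

\begin{definition}\textbf{(Defined subspaces)} A system with $k$ distinguished unknowns, called \emph{terminals}, \emph{defines} a subspace $R\subseteq H^0(W)^k$ if the projection to the terminals maps its solution space isomorphically onto $R$.
\end{definition}

\begin{lemma}\label{hom}
Let $\cN$ be a sheaf on $E$, defined over $\Q$, which is a quotient of a semistable bundle of slope $>4$. Let $s_1,\dots,s_k\in H^0(\cN)$ be defined over $\Q$. There is a system with $k$ terminals whose solutions in any vector bundle $W$ correspond bijectively and linearly to the maps $f:\cN\to W$, the terminals taking the values $f(s_1),\dots,f(s_k)$.
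\end{lemma}

\begin{proof}
Dividing by the torsion, we may assume that $\cN$ is a bundle whose Harder--Narasimhan slopes all exceed $4$. Take bases of $H^0(\cN(-2o))$ and of $H^0(\cN(-3o))$ defined over $\Q$. In the $\Q$--form of $H^0(\cN)$, choose a lattice and a large box in it, centred at $0$. We require the box to contain the $s_i$, the members $s$ of the two bases, and the products $xs$, respectively $ys$.

Take an unknown $u_s$ for each $s$ in the box, and terminals set equal to the $u_{s_i}$. Impose $u_s+u_{s'}=u_{s+s'}$ whenever all three are defined. Impose $xu_s=u_{xs}$, respectively $yu_s=u_{ys}$, for $s$ in the two bases. A solution is then the same as a linear map $u:H^0(\cN)\to H^0(W)$ which commutes with $x$ on $H^0(\cN(-2o))$ and with $y$ on $H^0(\cN(-3o))$.

Every $f:\cN\to W$ gives such a map, and is determined by it because $\cN$ is globally generated. Conversely, let $u$ be given. For $z\neq o$, the functions $x-x(z)$ and $y-y(z)$ give an exact sequence
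\[
0\to\cN(z-5o)\to\cN(-2o)\oplus\cN(-3o)\to\cN(-z)\to0,
\]
and $H^1(\cN(z-5o))=0$. Hence $u$ takes sections vanishing at $z$ to sections vanishing at $z$. So the map $H^0(\cN)\otimes\cO_E\to W$ kills the kernel of the evaluation map of $\cN$ away from $o$. As $W$ is torsion--free, it factors through $\cN$.
\end{proof}

\begin{lemma}\label{section}
Let $B$ be a stable bundle of rank $\rho\geq2$ and slope $>1$, and let $s\in H^0(B)$ be general. There is $\mu^+>\mu(B)+1/\rho$ such that evaluation at $s$ is an injection $\Hom(B,W)\to H^0(W)$ for all stable $W$ of slope $<\mu^+$.
\end{lemma}

\begin{proof}
Consider the proper stable quotient bundles $Q$ of $B$ with $\mu(Q)\leq\mu(B)+1/\rho$. Their ranks and degrees take finitely many values. If $\rk Q=\rho'$, then $\dim\Hom(B,Q)=\rho\rho'(\mu(Q)-\mu(B))\leq\rho'$. Stable bundles of given rank and degree form a curve, so these quotients form a family of dimension at most $\rho'$.

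The image of $H^0(B)$ generates $Q$, and $Q$ is not trivial. So the sections that map to zero in $Q$ have codimension at least $\rho'+1$. Hence a general $s$ maps to zero in no such $Q$. We take for $\mu^+$ the minimal slope of a quotient bundle of $B/s\cO_E$.
\end{proof}

\subsection{Charts and steps} Let $r=p/q\in(\frac92,7]$ be a fraction in lowest terms. Choose integers $\rho,d$ with $\rho p-dq=1$ and $30q\leq\rho<31q$. Let $\Phi$ be an autoequivalence defined over $\Q$ which acts by $(1,0)\mapsto(\rho,d)$ and $(0,1)\mapsto(q,p)$, and which takes skyscraper sheaves to bundles.

For $0\leq j\leq3$, the object $B_j=\Phi(\cO(-jo))$ has positive rank and a non--zero map to $\Phi(\cO_o)$. It is therefore a stable bundle. The bundle $B=B_0$ has slope $r-\frac1{q\rho}>4$. Fix $s\in H^0(B)$, defined over $\Q$, as in Lemma \ref{section}. Then
\begin{equation}\label{muplus}
\mu^+>r+\frac{q-1}{q\rho}\geq r+\frac{q-1}{31q^2}.
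\end{equation}

Let $W$ be stable of slope $t>\mu(B)$, with $t\neq r$. Then $\Phi^{-1}W$ has a non--zero map from $\cO$, and its rank and degree are $(p-qt,\rho t-d)\rk W$. So $\Phi^{-1}W=G[\delta]$, where $\delta=0$ if $t<r$ and $\delta=1$ if $t>r$, and $G$ is a stable bundle of slope
\[
\gamma(t)=\frac{\rho t-d}{p-qt}=-\frac\rho q+\frac1{q^2(r-t)}.
\]
Note that $\gamma(t)<-30$ for $t>r$, and that $\gamma'(t)=(p-qt)^{-2}$.

A \emph{chart} consists of these data together with an open interval $J\subseteq(\mu(B),\mu^+)\cap(4,8)$. We require that $\gamma'\geq2$ on $J\setminus\{r\}$, and that $\gamma>40$ on the part of $J$ to the left of $r$.

Every $t_0\in[5,7]$ lies in a chart. If $t_0$ is rational, take $r=t_0$. If it is irrational, take $r$ with $q\geq32$ and $0<t_0-r<q^{-2}$. In both cases a small interval around $t_0$ will do, by \eqref{muplus}. \emph{We fix finitely many charts covering $[5,7]$.}

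\begin{definition}\textbf{(Steps)} A \emph{step} $\sigma$ consists of one of the fixed charts and an integer $a$ with $|a|\geq16$. Put
\[
\psi_\sigma(t)=\gamma(t)-2a,\qquad b(\sigma)=\lfloor\log_2(|a|/8)\rfloor\geq1 .
\]
The step \emph{applies} to $t$ if $t\in J\setminus\{r\}$ and $\psi_\sigma(t)\in(4,8)$. In this case, for $W$ stable of slope $t$, we put $W^\sigma=G(-2a\,o)$. This is a stable bundle of slope $\psi_\sigma(t)$.
\end{definition}

The condition $|a|\geq16$ follows from $t\in J\setminus\{r\}$ and $\gamma(t)-2a\in(4,8)$.

\begin{proposition}\label{step}
Let $\sigma$ be a step and $b=b(\sigma)$. For every stable $W$ to whose slope $\sigma$ applies, there are injective linear maps $\iota_p:H^0(W^\sigma)\to H^0(W)$, indexed by $p\in\{0,1\}^b$, with independent images.

Moreover, for every type $\alpha$ with $k$ entries and all $p_1,\dots,p_k\in\{0,1\}^b$, there is a system, independent of $W$, which defines $(\iota_{p_1}\times\dots\times\iota_{p_k})R_\alpha(W^\sigma)$. It has $O(|a|)$ unknowns and equations.
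\end{proposition}

\begin{proof}
\underline{Step 1.} We have $\Hom(B_j,W)=H^\delta(G(jo))$. So evaluation at $s$ gives an injection $\iota:H^\delta(G)\to H^0(W)$. The four types of equations make sense in $H^\delta(G)$, if we read $xu=v$ in $H^\delta(G(2o))$ and $yu=v$ in $H^\delta(G(3o))$. Let $\bar R_\alpha\subseteq H^\delta(G)^k$ be the solution space of type $\alpha$.

Then $\bar R_\alpha=\Hom(\cN_\alpha,W)$ for a quotient $\cN_\alpha$ of $B^{\oplus k}$ defined over $\Q$. For the type $xu=v$, for instance, $\cN_\alpha$ is the cokernel of $\Phi(x,-1):B_2\to B^{\oplus2}$. By Lemma \ref{hom}, $\iota(\bar R_\alpha)$ is defined by a system $\Delta_\alpha$ that depends only on the chart.

\underline{Step 2.} A \emph{chain} is a sequence $u_0,\dots,u_{|a|}$ in $H^\delta(G)$ with $xu_i=u_{i+1}$ for all $i$. If $a<0$, that is if $\delta=1$, we also require $u_0=u_{|a|}=0$. The map $(u_i)\mapsto(xu_i-u_{i+1})$ fits into the following exact sequences on $\PP^1$:
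\begin{align*}
&0\to\cO(-a)\to\cO^{\oplus (a+1)}\to\cO(1)^{\oplus a}\to0&&(a>0),\\
&0\to\cO^{\oplus(|a|-1)}\to\cO(1)^{\oplus|a|}\to\cO(-a)\to0&&(a<0).
\end{align*}
Pull them back by $x:E\to\PP^1$ and tensor with $G(jo)$, for $0\leq j\leq3$. We obtain maps
\[
H^0(W^\sigma(jo))\to H^\delta(G(jo))^{|a|+1},\qquad u\mapsto(u_i).
\]
For $a<0$ this is the connecting map, completed by $u_0=u_{|a|}=0$. The maps are injective; for $a<0$ this is because $H^0(G(5o))=0$. They commute with multiplication by $1$, $x$ and $y$. For $j=0$ the image is the space of chains. Thus $H^0(W^\sigma)$ is the space of chains, and an equation of type $\alpha$ holds between chains if and only if it holds term by term.

\underline{Step 3.} The slope of $W^\sigma$ lies in $(4,8)$, so $x_*W^\sigma$ is a direct sum of line bundles $\cO(e)$ with $0\leq e\leq3$. Correspondingly $x_*G$ is the direct sum of the $\cO(e+a)$. Let $u\in H^0(\cO(e))$, a polynomial in $x$ of degree at most $e$.

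If $a>0$, then $u_i=x^iu$. If $a<0$, a \v Cech computation shows that $u_i$ is, up to sign, the class of $x^{i+a}u$ in $H^1(\cO(e+a))$. This space has the basis $x^\nu$, $e+a<\nu<0$. In both cases the maps $u\mapsto u_i$, for $i$ divisible by $4$ with $4\leq i\leq|a|-4$, are injective and have independent images.

Identify $\{0,1\}^b$ with $\{1,\dots,2^b\}$ and put $\iota_p(u)=\iota(u_{4p})$. This is possible since $4\cdot2^b\leq|a|/2\leq|a|-4$. The required system has one unknown $\iota(u_i)$ for each term of $k$ chains. The chain conditions and the termwise equations of type $\alpha$ are imposed by copies of the systems of Step 1. The $\nu$--th terminal is the term of index $4p_\nu$ in the $\nu$--th chain.
\end{proof}

\subsection{Composition of steps} The unknowns of our systems are named by binary words. We say that a family of systems can be \emph{listed in space $S$} if one algorithm, given the parameters of a member, prints its equations one after another using $S$ bits of memory. Printed output does not count as memory.

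\begin{corollary}\label{block}
Let $\sigma_1,\dots,\sigma_n$ be steps which apply successively to the slope of a stable bundle $W$, and let $W'$ be the resulting bundle. Put $m=\sum b(\sigma_i)$. There are injections $\iota_p:H^0(W')\to H^0(W)$, $p\in\{0,1\}^m$, with independent images.

The spaces $(\iota_{p_1}\times\dots\times\iota_{p_k})R_\alpha(W')$ are defined by systems independent of $W$. These systems have $2^{O(m)}$ equations and names of length $O(m)$, and they can be listed in space $O(m)$. The implied constants are absolute.
\end{corollary}

\begin{proof}
Cut $p$ into words of lengths $b(\sigma_1),\dots,b(\sigma_n)$, and let $\iota_p$ be the composite of the corresponding maps.

Suppose that a system defines $R\subseteq H^0(V^\sigma)^k$ for a stable bundle $V$. Adding equations $u=u$, we may assume that every unknown occurs in an equation, and likewise for the systems of Proposition \ref{step}. Give the terminals labels $p_1,\dots,p_k\in\{0,1\}^{b(\sigma)}$, and give all other unknowns the label $0\cdots0$. Replace each equation by a fresh copy of the system of Proposition \ref{step} for its type and for the labels of its entries. The result defines $(\iota_{p_1}\times\dots\times\iota_{p_k})R\subseteq H^0(V)^k$.

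Start from one equation of type $\alpha$, and make this substitution for $\sigma_n,\dots,\sigma_1$ in turn. The substitution for $\sigma_i$ replaces an equation by $2^{O(b(\sigma_i))}$ equations. So the final equations are the leaves of a tree whose vertices have addresses of length $O(m)$. Name each auxiliary unknown by the address of the vertex where it was created, followed by its name in the copy inserted there.

To list the system, run through the addresses of the leaves. For each address, walk down from the root, remembering only the type of the current equation and the names of its at most three entries. This takes space $O(m)$.
\end{proof}

\section{A self--simulating system}\label{s4}

This section is devoted to the following result.

\begin{theorem}\label{main}
Let $\xi$ be tame. There is an integer $g$ such that, for every $\phi\in PGL_2(\Q)$ with $\phi(\xi)\in(5,7)$, there is a system $\Sigma$ on $E^g$ with $\tau(\Sigma)=\phi(\xi)$.
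\end{theorem}

The order of quantifiers matters. In this section, implied constants may depend on $\xi$, but not on $\phi$, nor on $g$, nor on the machine $\M$ introduced below. The estimates are claimed for large $n$ or $j$, and the meaning of ``large'' may depend on all of these.

\subsection{The expansion of $\phi(\xi)$} Choose an integer $D\geq1$ such that, for $5D\leq i<7D$, the interval $[\frac{i-1}D,\frac{i+2}D]$ lies in one of the fixed charts $J_i$.

Put $\xi_0=\phi(\xi)$. Given an irrational $\xi_n\in(\frac iD,\frac{i+1}D)$, let $\sigma_n$ be the step with chart $J_i$ for which $\xi_{n+1}:=\psi_{\sigma_n}(\xi_n)$ lies in $(5,7)$. Put
\[
r_n=\frac{i+1}D,\qquad\psi_n=\psi_{\sigma_{n-1}}\circ\dots\circ\psi_{\sigma_0},\qquad h_n=\sum_{i<n}b(\sigma_i),\qquad U_n=\psi_n^{-1}\left(\xi_n-\tfrac1D,\ \xi_n+\tfrac1D\right).
\]
On a chart we have $\gamma'\geq2$, and $\gamma$ tends to infinity at $r$. So $\psi_{\sigma_n}^{-1}$ maps the interval of radius $1/D$ around $\xi_{n+1}$ into the one around $\xi_n$, and contracts it by a factor of at least $2$. Thus the $U_n$ are nested open intervals which shrink to $\xi_0$. The steps $\sigma_0,\dots,\sigma_{n-1}$ apply successively to every point of $U_n$, and $\psi_n$ is increasing on $U_n$.

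The map $\psi_n\circ\phi$ is given by an integer matrix whose entries have $O(h_n)$ digits. Since $\xi$ is not a Liouville number, $\xi_n$ has distance at least $2^{-O(h_n)}$ from the pole of its chart. Hence $b(\sigma_n)=O(h_n)$, and $h_{n+1}=O(h_n)$.

To find $\sigma_0,\dots,\sigma_{n-1}$, one tries the integers $a$ in order of absolute value. This only requires the signs of numbers $A\xi+A'$, where $A,A'$ are integers with $O(h_n)$ digits. By the first condition of tameness, $O(h_n)$ digits of $\xi$ determine these signs. By the second, the steps can be computed in space $O(h_n)$.

We group the steps into blocks. Let $n_0=0$, and let $n_{j+1}$ be the least $n>n_j$ with $h_n\geq2h_{n_j}$. The \emph{$j$--th block} consists of the $\sigma_n$ with $n_j\leq n<n_{j+1}$. With $m_j=h_{n_{j+1}}-h_{n_j}$, we have
\begin{equation}\label{sizes}
j\leq h_{n_j}\leq m_j=O(h_{n_j}),\qquad m_{j+1}=O(m_j).
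\end{equation}
Let $W$ be a standard bundle on $E^g$ with slope in $U_{n_j}$. We write $W^{(j)}$ for the standard bundle obtained by applying the first $n_j$ steps to each factor. By Corollary \ref{block},
\begin{equation}\label{shrink}
h^0(W^{(j)})\leq2^{-gh_{n_j}}h^0(W)\leq2^{-gh_{n_j}}\,8^g\rk W.
\end{equation}

\subsection{Arrays} A system on $E$ can be read on the $i$--th factor of $E^g$, by writing $x_i,y_i$ for $x,y$. Its solution space for $W_i$ is then tensored with $\bigotimes_{l\neq i}H^0(W_l)$.

Fix $j$. Put $m=m_j$ and $\Lambda=(\{0,1\}^m)^g$, and call the $g$ factors of $\Lambda$ \emph{registers}. Let $W$ have slope in $U_{n_{j+1}}$. An \emph{array} is a function $u:\Lambda\to H^0(W^{(j+1)})$. By Corollary \ref{block}, the map
\[
u\longmapsto\sum_{p\in\Lambda}(\iota_{p_1}\otimes\dots\otimes\iota_{p_g})\,u(p)
\]
embeds the space of arrays in $H^0(W^{(j)})$.

For a partially defined map $f:\Lambda\to\Lambda$, let $f^*u$ be the array that equals $u\circ f$ where $f$ is defined and $0$ elsewhere. Call $f$ \emph{elementary} if it is the product of a partial map of one register with the identity on the others. An \emph{array system} has arrays as its unknowns. Its equations are of the usual types, imposed at every point of $\Lambda$, or of the form $v=f^*u$ with $f$ elementary.

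\begin{lemma}\label{compress}
An array system with at most $c$ unknowns and equations can be converted, independently of $W$, into a system on $E^g$ whose solution space in $W^{(j)}$ is isomorphic to that of the array system. The new system has at most $cg\,2^{O(m)}$ equations, and its names have length $O(m+\log(cg))$. It can be listed in space $O(m+\log(cg))$, in addition to the space needed to run through the array equations and to evaluate the elementary maps on one register.
\end{lemma}

\begin{proof}
Replace each array $u$ by an unknown in $H^0(W^{(j)})$. For $1\leq i\leq g$ and $p\in\{0,1\}^m$, add an unknown $u_{i,p}$. Require it to lie in the image of $\iota_p$ on the $i$--th factor, using Corollary \ref{block} for the type $u=v$. Impose $u=\sum_pu_{i,p}$ for each $i$, with the help of partial sums. These conditions say exactly that $u$ is an array, and that $u_{i,p}$ is the part of $u$ where the $i$--th register equals $p$.

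Keep the equations $u=v$ and $u+v=w$. An equation $x_iu=v$ or $y_iu=v$ between arrays is imposed on each pair $(u_{i,p},v_{i,p})$ by Corollary \ref{block}, with labels $(p,p)$.

Finally, let $f$ act on the $i$--th register. To impose $v=f^*u$, set $v_{i,p}=0$ where $f(p)$ is undefined. Elsewhere apply Corollary \ref{block}, for the type $u=v$ and the labels $(f(p),p)$, to the pair $(u_{i,f(p)},v_{i,p})$. All auxiliary unknowns are uniquely determined.
\end{proof}

\subsection{Running a machine inside an array}\label{machine} A system is in \emph{normal form of length $s$} if its unknowns are named by all the words of length $s$, and its equations of each type are indexed by all the words of length $2s$. We then write $f_{\alpha,i}(w)$ for the name of the $i$--th entry of the $w$--th equation of type $\alpha$.

Any system can be put in normal form, without changing its solutions, once $s$ is large compared with the lengths of its names and with the logarithm of its number of equations. We pad the names, set all unused unknowns equal to zero, and fill up the lists with equations all of whose entries are one unused unknown. If the system can be listed in space $S$, then $f_{\alpha,i}$ can be computed in space $O(S+s)$, by running through the listing and counting.

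Let $\M$ be a deterministic Turing machine with one tape, infinite to the right. Encode the content of a cell by $d=d(\M)$ bits; the content includes the state of the machine if the head is at that cell. Let $g=2k$. We store a tape $c$ of $k\lfloor m/d\rfloor$ cells in the first $k$ registers, and a counter $0\leq\nu<2^{km}$ in the last $k$. Left--over bits are zero in all the tapes named below, and are never changed.

One move of $\M$ is a map $F$ on tapes. It is given by a local rule: the new content of a cell depends only on that cell and its neighbours. We let the rule fix halted tapes, and extend it arbitrarily to meaningless patterns. Put
\[
P(c,\nu)=(F(c),\nu-1)\quad\textrm{for }\nu>0,
\]
and leave $P$ undefined for $\nu=0$. Divide the domain of $P$ according to the contents of the first and last cell of each tape register, and to the position of the lowest non--zero counter register. On each part, $P$ is a product of $g$ elementary maps. So $P^*$ is a sum of products of elementary operators, and the number of terms depends only on $\M$ and $k$.

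For a binary word $w$, let $\mathrm{out}(w)$ be the tape carrying $w$ followed by blanks, with the head on the first cell in the halting state. Suppose that for each type $\alpha$ and each entry $i$ we are given a word $\omega_{\alpha,i}$. Let $\mathrm{in}_{\alpha,i}(w)$ be the initial tape carrying $w$, a separator and $\omega_{\alpha,i}$. Given $s$ such that these words fit on the tape, define partial maps
\begin{align*}
I&:(\mathrm{out}(w),0)\mapsto(\mathrm{out}(w),0)&&(|w|=s),\\
I_{\alpha,i}&:(\mathrm{out}(w),0)\mapsto(\mathrm{in}_{\alpha,i}(w),2^{km}-1)&&(|w|=2s).
\end{align*}
They act cell by cell, so each is a product of $g$ elementary maps. Consider the equations
\begin{equation}\label{array}
u=I^*u,\qquad z=u+P^*z,\qquad v_{\alpha,i}=I_{\alpha,i}^*z,\qquad (v_{\alpha,i})_i\textrm{ satisfies the equation of type }\alpha.
\end{equation}
Introducing unknowns for the intermediate sums and products, we regard \eqref{array} as an array system. Its number of unknowns and equations depends only on $\M$ and $k$.

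\begin{lemma}\label{simulate}
Let $\Sigma'$ be a system in normal form of length $s$. Suppose that for all $\alpha,i,w$ the machine $\M$, started on $\mathrm{in}_{\alpha,i}(w)$, halts on $\mathrm{out}(f_{\alpha,i}(w))$ without leaving the first $k\lfloor m/d\rfloor$ cells. Then the solution space of \eqref{array} is isomorphic to $\Sol(\Sigma',W^{(j+1)})$.
\end{lemma}

\begin{proof}
The first equation says that $u$ amounts to a family of sections $u_w=u(\mathrm{out}(w),0)$, with $|w|=s$. The second has the unique solution $z(c,\nu)=u(F^\nu(c),0)$. A halting computation never repeats a tape, so it has fewer than $2^{km}$ moves. The third equation therefore says that $v_{\alpha,i}(\mathrm{out}(w),0)=u_{f_{\alpha,i}(w)}$ for $|w|=2s$, and that $v_{\alpha,i}$ vanishes elsewhere. The last equations are then those of $\Sigma'$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\underline{Step 1: the systems $\Sigma_j$.} Each number $r_n$ lies in the finite set $\frac1D\Z\cap[5,7]$. For each $r$ in this set, apply Lemma \ref{hom} to a stable bundle of slope $r$ defined over $\Q$. Reading the result on the first factor of $E^g$, we get a system $\Theta(r)$. In a standard bundle of slope $t>0$, it has non--zero solutions if $t>r$, and none if $t<r$.

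Let $C_1$ be a large integer and put $s_j=C_1m_j$. For an \emph{arbitrary} machine $\M$ and arbitrary $k$, we define a system $\Sigma_j=\Sigma_j(\M,k,\phi)$ on $E^{2k}$ as follows. Form the array system \eqref{array} for the $j$--th block, with $s=s_{j+1}$, and with $\omega_{\alpha,i}$ a code for the tuple $(\M,k,\phi,j+1,\alpha,i)$. If the inputs do not fit on the tape, take the empty array system instead. Convert it by Lemma \ref{compress}, and take the disjoint union with $\Theta(r_{n_j})$.

The number of equations of this system and the lengths of its names are bounded independently of $C_1$. So by Lemma \ref{compress} we can fix $C_1$, independently of $\M,k,\phi$, such that the system has a normal form of length $s_j$ for large $j$. This normal form is $\Sigma_j$. Its definition does not refer to $\Sigma_{j+1}$, and involves no computation of $\M$ beyond the local rule.

\underline{Step 2: the fixed point.} There is one algorithm which, given $w$ and $(\M,k,\phi,j,\alpha,i)$, returns the name $f_{\alpha,i}(w)$ for the system $\Sigma_j(\M,k,\phi)$. We estimate its memory.

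Computing the steps of the blocks $0,\dots,j+1$, and with them $m_j$ and $s_{j+1}$, takes space $O(m_j)$ by \eqref{sizes}. Running through the equations \eqref{array} takes an amount of space that does not depend on $j$. Each elementary map in them acts on one register. It tests or writes cells, applies the local rule, or changes the counter. So it can be evaluated in space $O(m_j)$, plus an amount that does not depend on $j$. By Lemma \ref{compress}, the whole algorithm runs in space $O(m_j)$ for large $j$.

Let $\M_0$ be a one--tape machine that carries out this algorithm, with the input and output conventions of \S\ref{machine}. For large $j$ it uses at most $C_2m_j$ cells, including the input. The constant $C_2$ does not depend on $\M,k,\phi$.

\emph{We now take $\M=\M_0$.} By \eqref{sizes} we can choose $g=2k$, independently of $\phi$, such that
\begin{equation}\label{choice}
k\lfloor m_j/d(\M_0)\rfloor\geq C_2m_{j+1}\qquad\textrm{and}\qquad s_j\leq(g-1)h_{n_j}
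\end{equation}
for large $j$. Fix $j_0$ beyond which all our estimates hold. For $j\geq j_0$, the first inequality shows that Lemma \ref{simulate} applies with $\Sigma'=\Sigma_{j+1}$. So for every standard $W$ with slope in $U_{n_{j+1}}$,
\begin{equation}\label{rec}
\Sol(\Sigma_j,W^{(j)})\cong\Sol(\Theta(r_{n_j}),W^{(j)})\oplus\Sol(\Sigma_{j+1},W^{(j+1)}).
\end{equation}

\underline{Step 3: the system $\Sigma$.} Apply Corollary \ref{block} to the first $n_{j_0}$ steps, with all labels zero. Require each unknown of $\Sigma_{j_0}$ to lie in the image of $\iota_{0\cdots0}$ on each factor. Replace each equation $x_iu=v$ or $y_iu=v$ by the corresponding system on the $i$--th factor. We obtain a system $\Sigma$ with $\Sol(\Sigma,W)\cong\Sol(\Sigma_{j_0},W^{(j_0)})$ for slopes in $U_{n_{j_0}}$. By \eqref{rec}, for $j\geq j_0$ and $W$ of slope $t\in U_{n_j}$ we have
\begin{equation}\label{unfold}
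\Sol(\Sigma,W)\cong\Sol(\Sigma_j,W^{(j)})\oplus\bigoplus_{j_0\leq i<j}\Sol(\Theta(r_{n_i}),W^{(i)}).
\end{equation}

\underline{Step 4: the threshold.} Since $r_{n_j}<\xi_{n_j}+1/D$, there is a rational $t\in U_{n_j}$ with $\psi_{n_j}(t)>r_{n_j}$. For such $t$, the part $\Theta(r_{n_j})$ of $\Sigma_j$ gives a non--zero solution in \eqref{unfold}. The $U_{n_j}$ shrink to $\xi_0$, so $\tau(\Sigma)\leq\xi_0$.

Now let $t\in U_{n_j}$ with $t<\xi_0$. Then $\psi_{n_i}(t)<\xi_{n_i}<r_{n_i}$ for $i<j$, so the second term of \eqref{unfold} vanishes. The system $\Sigma_j$ has $2^{s_j}$ unknowns. By \eqref{shrink} and \eqref{choice},
\[
\dim\Sol(\Sigma,W)\leq2^{s_j}h^0(W^{(j)})\leq2^{-h_{n_j}}\,8^g\rk W
\]
for every standard $W$ of slope $t$. Suppose that $\Sigma$ had a non--zero solution at a slope $s<\xi_0$. For large $j$, Lemma \ref{growth} would give $(t-s)^g\leq2^{-h_{n_j}}8^g$. As $j\to\infty$ the left side tends to $(\xi_0-s)^g$ and the right side tends to $0$, a contradiction. Hence $\tau(\Sigma)=\xi_0$.\qed

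\section{Thresholds and continuous CM--regularity of vector bundles}\label{s5}

\subsection{From systems to points} If $W$ is globally generated, we regard the dual fibre $W_z^\vee$ as a subspace of $H^0(W)^\vee$.

\begin{proposition}\label{points}
Let $\Sigma$ be a system on $E^g$ with irrational threshold $\xi_0\in(5,7)$, and put $\eta=1+1/\xi_0$. There are non--zero vectors $a_1,\dots,a_m\in\{0,1\}^c$ and points $z_1,\dots,z_m\in T^g$, not necessarily distinct, with the following property. For rational $s>13/12$, the subspaces
\begin{equation}\label{family}
a_j\otimes W_{z_j}^\vee\subseteq\C^c\otimes H^0(W)^\vee\qquad(1\leq j\leq m)
\end{equation}
are independent for all standard $W$ of slope $s$ if and only if $s>\eta$.
\end{proposition}

\begin{proof}
Let $V=V_1\boxtimes\dots\boxtimes V_g$ be standard of slope $t\in(0,12)$, and put $\tilde V_i=V_i(o)$. For $z=(z^1,\dots,z^g)\in T^g$, let
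\[
H_z=\bigotimes_iH^0(\tilde V_i(-z^i))\ \subseteq\ H=\bigotimes_iH^0(\tilde V_i).
\]
Thus $H_0=H^0(V)$.

A section of $V_i(3o)$ that vanishes at the $15$ points of $T\setminus\{o\}$ is zero, because $t+3<15$. So for $u,v\in H_0$, we have $x_iu=v$ if and only if
\[
v-x(z)u\in H_{(o,\dots,z,\dots,o)}\qquad\textrm{for all }z\in T\setminus\{o\},
\]
where $z$ is in the $i$--th place. The same holds for $y_i$. The numbers $x(z)$ and $y(z)$ are rational. Hence $\Sigma$ is equivalent to a set of linear equations in $H$ with rational coefficients, in which each unknown ranges over one of the spaces $H_z$.

Clear denominators. With equations $u+u'=0$ we can introduce as many copies of $u$ and of $-u$ as we like. So we may assume that all coefficients are $0$ or $1$. Let $a_j$ be the column of coefficients of the $j$--th unknown, and let $H_{z_j}$ be its range. These data do not depend on $V$. No $a_j$ is zero, since $\Sigma$ has no non--zero solution in slope $1$. We conclude that $\Sol(\Sigma,V)=0$ if and only if the spaces $a_j\otimes H_{z_j}$ are independent.

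Let $W_i$ be the dual of the kernel of $H^0(\tilde V_i)\otimes\cO\to\tilde V_i$. Up to a shift, this kernel is the image of $\tilde V_i$ under the spherical twist by $\cO_E$. So $\tilde V_i\mapsto W_i$ is a bijection from stable bundles of slope $t+1$ to stable bundles of slope $s=1+1/t$. We have $H^0(W_i)^\vee=H^0(\tilde V_i)$, and $(W_i)^\vee_z=H^0(\tilde V_i(-z))$. The family $a_j\otimes H_{z_j}$ is therefore the family \eqref{family}. Finally, by Lemma \ref{growth}, $\Sol(\Sigma,V)$ vanishes for all $V$ of slope $t$ exactly when $t<\xi_0$.
\end{proof}

\subsection{Proof of Theorem \ref{B}} Let $g$ be given by Theorem \ref{main}. Choose an integer $n$ with $n^2>\max(12,2g)$, and an integer $e$ with $(\xi+e)/n^2\in(\frac76,\frac54)$. Define $\xi_0\in(5,7)$ by
\[
\frac{\xi_0}{\xi_0-1}=\frac{\xi+e}{n^2}.
\]
By Theorem \ref{main}, there is a system on $E^g$ with threshold $\xi_0$. Apply Proposition \ref{points}, and let $\cK$ be the kernel of the map $\cO^{\oplus c}\to\bigoplus_j\cO_{z_j}$ given by the $a_j$.

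After tensoring with $W$, this map is surjective on global sections exactly when \eqref{family} is independent. In particular, it is a surjective map of sheaves. By (F2) we get $\tau_{\uth}(\cK)=\eta$. Moreover $h^i_\cK(s\uth)=0$ for $i\geq2$ and $s>0$.

Let $L$ represent $\uth$. As $\eta<2$, the sheaf $\cK\otimes L^2$ is IT$_0$. So $\cF=(\cK\otimes L^2)^-$ is a vector bundle, and (F4) gives
\[
h^i_\cF(t\uth)=t^g\,h^i_\cK\big((2-1/t)\uth\big)\qquad(t>0).
\]
By (F3), $\tau_{\uth}(\cF)=1/(2-\eta)=(\xi+e)/n^2$. Also $h^i_\cF(t\uth)=0$ for $i\geq2$ and $t>1/2$.

Put $\cE=[n]^*\cF\otimes L^{-e}$, so that $h^i_\cE(t\uth)=n^{2g}h^i_\cF(\frac{t+e}{n^2}\uth)$. Then $\tau_{\uth}(\cE)=\xi$. For $i\geq2$ we have $h^i_\cE(t\uth)=0$ when $t>\xi-n^2/2$, and in particular when $t>\xi-g$. Hence $\Qreg_{\uth}(\cE)\leq\xi+1$. The opposite inequality is \eqref{ray}.\qed

\section{Base--point freeness thresholds}\label{s6}

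Let $Z$ be a finite subset of an abelian variety. Suppose that the simple semihomogeneous bundles $W$ of class $\underline n$ are IT$_0$ and globally generated. By (F2), $\cI_Z\langle\underline n\rangle$ is IT$_0$ if and only if the family $(W_z^\vee)_{z\in Z}$ is independent for all such $W$. This property passes to subsets of $Z$, to translates of $Z$, and to $-Z$. For a box product of bundles, the spaces $W_z^\vee$ are the tensor products of those of the factors.

\subsection{Finite sets of torsion points}

\begin{proposition}\label{finite}
Let $\eta$ be as in Proposition \ref{points}. There are a power $X_0$ of $E$, an ample class $\ul_0\in N^1(X_0)_\Q$, and a finite set $Z\subseteq X_0$ of points of $2$--power order, such that $\tau_{\ul_0}(\cI_Z)=\eta$. Moreover, the simple semihomogeneous bundles of class $s\ul_0$ are globally generated for $s$ near $\eta$.
\end{proposition}

\begin{proof}
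\underline{Step 1.} For $n\geq2$, a \emph{circuit} is a family of vectors $e_1,\dots,e_n$ spanning $\C^{n-1}$ with $\sum e_i=0$. Let $p_1,\dots,p_n\in E$ be distinct, and let $V$ be stable with slope in $(n-1,n)$.

Any $n-1$ of the spaces $V_{p_i}^\vee$ are independent. The space $R=H^1(V(-\sum p_i))^\vee$ of relations among all $n$ of them is non--zero. So $R$ injects into each $V^\vee_{p_i}$; let $V_i'$ be a complement. The span of the family is then $(R\otimes\C^{n-1})\oplus\bigoplus_iV_i'$, and in it
\begin{equation}\label{circuit}
V_{p_i}^\vee=(R\otimes e_i)\oplus V_i'.
\end{equation}

\underline{Step 2.} Take $a_j$, $z_j$, $c$ and $m$ from Proposition \ref{points}, and put $n=c+1$. Let $e_1,\dots,e_n$ be the circuit that begins with the standard basis of $\C^c$. Then $a_j=\sum_{i\in I_j}e_i$ for a subset $I_j\subseteq\{1,\dots,c\}$. Let $f_0,f_1,f_2$ be a circuit in $\C^2$.

Choose distinct points $p_1,\dots,p_n$, and distinct points $q_0,q_1,q_2$, all of $2$--power order in $E$. In $X_0=E^g\times E\times E^m$, let $Z$ consist of the points
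\[
z_{j,i}=(z_j;\ p_i;\ q_0,\dots,q_0,q_\nu,q_0,\dots,q_0)\qquad(1\leq j\leq m,\ 1\leq i\leq n).
\]
Here $q_\nu$ is in the $j$--th place, with $\nu=1$ if $i\in I_j$ and $\nu=2$ otherwise. Let $\ul_0$ be the product class of degrees $(1,\dots,1;\,c_1;\,c_2,\dots,c_2)$, where $c_1,c_2\in\Q$ satisfy $c_1\eta\in(n-1,n)$ and $c_2\eta\in(2,3)$.

For $s$ near $\eta$, a simple semihomogeneous bundle of class $s\ul_0$ is a box product of a standard bundle $W$ of slope $s>1$ with $m+1$ bundles as in Step 1. It is globally generated. Put
\[
F_0=f_0^{\otimes m},\qquad F_{j,\nu}=f_0\otimes\dots\otimes f_\nu\otimes\dots\otimes f_0,
\]
with $f_\nu$ in the $j$--th place. By \eqref{circuit}, the family of dual fibres at $Z$ is a direct sum of copies of the family
\begin{equation}\label{segre}
W_{z_j}^\vee\otimes e_i\otimes F_{j,\nu}\qquad(z_{j,i}\in Z)
\end{equation}
and of copies of its subfamilies. The full family occurs at least once. So it suffices to show that \eqref{segre} is independent if and only if \eqref{family} is.

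\underline{Step 3.} The vectors $F_0,F_{1,1},\dots,F_{m,1}$ are linearly independent, and $F_{j,2}=-F_0-F_{j,1}$. Consider a sum $\sum u_{j,i}\otimes e_i\otimes F_{j,\nu}$ with $u_{j,i}\in W_{z_j}^\vee$.

Its coefficient of $F_{j,1}$ vanishes if and only if there is $u_j$ with $u_{j,i}=u_j$ for $i\in I_j$ and $u_{j,i}=-u_j$ for $i\notin I_j$. If this holds for all $j$, the coefficient of $F_0$ is
\[
\sum_j\sum_{i\notin I_j}u_j\otimes e_i=-\sum_ju_j\otimes a_j .
\]
Thus \eqref{segre} and \eqref{family} have isomorphic spaces of relations.
\end{proof}

\subsection{An abelian surface of type $(1,4)$} To pass from $Z$ to a subgroup, we need a linear system that identifies two points with a prescribed difference, and no two points whose difference is another multiple of it. We use the geometry of $(1,4)$--polarizations, which was described by Birkenhake--Lange--van Straten \cite{BLS}. For general facts on theta functions we refer to \cite{BL}.

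\begin{lemma}\label{theta}
Let $N\geq16$ be a power of $2$. There are a principally polarized abelian surface $Y$, with an irreducible symmetric theta divisor $\Theta$, and a point $P\in\Theta$ of order $2N$, such that $cP\notin\Theta+Y[2]$ for all integers $c\not\equiv0,\pm1\pmod N$.
\end{lemma}

\begin{proof}
Take $Y=\C^2/(\Z^2+\Omega\Z^2)$ with $\Omega=\left(\begin{smallmatrix}iR&w\\w&iR\end{smallmatrix}\right)$, and $P=\frac1{2N}(3,1)$. Put $\lambda=e^{-\pi iw}$. Let $R\to\infty$, and keep the leading Fourier terms of the sixteen theta functions with half--integer characteristics. After normalization, each converges locally uniformly in $(z,w)$ to one of the functions
\begin{gather*}
1,\qquad\cos\pi z_j,\qquad\sin\pi z_j,\\
\sin\pi(z_1+z_2)\pm\lambda\sin\pi(z_1-z_2),\qquad\cos\pi(z_1+z_2)\pm\lambda\cos\pi(z_1-z_2).
\end{gather*}
Put $\lambda_0=2\cos(\pi/N)$. We claim that for $\lambda=\lambda_0$ and $c\not\equiv0,\pm1$, none of these functions vanishes at $cP$.

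Write $\omega=\pi c/N$. The numbers $\sin\omega$ and $\sin3\omega$ are non--zero, which deals with $\cos\pi z_j$ and $\sin\pi z_j$. Next, $\sin2\omega\pm\lambda_0\sin\omega=0$ means $2\cos\omega=\mp\lambda_0$, that is, $c\equiv\pm1$.

Finally, suppose that $\cos2\omega\pm\lambda_0\cos\omega=0$, and put $u=2\cos\omega$. Then $u\neq0$ and $u-2/u=\mp\lambda_0$. So $\lambda_0\in\Q(u)$, which forces $c$ to be odd. Then $u'=2\sin(\pi/N)$ is a Galois conjugate of $u$, and $0<u'<0.4$. Hence $|u'-2/u'|>2$. This is impossible, since all conjugates of $\lambda_0$ lie in $(-2,2)$. The claim follows.

At $P$, one of the limits is $\sin(2\pi/N)-\lambda\sin(\pi/N)$, which has a simple zero at $\lambda_0$. By Hurwitz's theorem, for large $R$ the corresponding theta function vanishes at $P$ for some $\lambda$ close to $\lambda_0$. Let $\Theta$ be its divisor. The finitely many non--vanishings of the claim persist.

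If $\Theta$ were reducible, $\Theta+Y[2]$ would be a union of translates of two elliptic subgroups by all $2$--torsion points. It would then be stable under doubling, whereas it contains $P$ but not $2P$.
\end{proof}

\begin{proposition}\label{surface}
Let $N\geq16$ be a power of $2$. There are an abelian surface $S$, an ample and globally generated line bundle $L$ on $S$, and a point $e\in S$ of order $N$, with the following property. The morphism $\varphi:S\to\PP^3$ given by $|L|$ satisfies $\varphi(z)=\varphi(z+ce)$ for some $z\in S$ if and only if $c\equiv0,\pm1\pmod N$.
\end{proposition}

\begin{proof}
Take $Y$, $\Theta$, $P$ from Lemma \ref{theta}. Choose a subgroup $H\subseteq Y[2]$ of order $4$ which is orthogonal to $NP$ for the Weil pairing, and on which this pairing is non--degenerate. Put $S=Y/H^\perp$. Multiplication by $2$ on $Y$ factors through an isogeny $f:S\to Y$ of degree $4$.

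Let $L=f^*\cO(\Theta)$. The space $H^0(L)$ has a basis $\vartheta_h$, $h\in H$, where $\vartheta_h$ has divisor $f^{-1}(\Theta+h)$. The group $\ker f$ acts on the four functions $\vartheta_h/\vartheta_0$ through its four characters.

The squares $\vartheta_h^2$ come from $H^0(Y,2\Theta)$, and we claim that they span it. Their span is stable under the part of the theta group of $2\Theta$ that lies over $H$. As the pairing on $H$ is non--degenerate, the span has even dimension. If the dimension were $2$, the base locus of the span would be $\Theta\cap(\Theta+h)$ for any $h\neq0$. This set has one or two points, so it cannot be stable under $H$. The claim follows.

The map given by $|2\Theta|$ embeds $Y/\pm1$. So $L$ is globally generated, and
\begin{equation}\label{kummer}
\varphi(z)=\varphi(z')\quad\Longrightarrow\quad f(z')=\pm f(z).
\end{equation}

For $v\in\ker f$, the involution $z\mapsto v-z$ multiplies the four functions $\vartheta_h/\vartheta_0$ by signs. The parity of $\Theta+h$ is a quadratic function of $h$ whose associated form is the Weil pairing. Hence the product of the four signs is $-1$. The four choices of $v$ give distinct sign vectors, so they give all four vectors with first entry $1$ and product $-1$.

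In particular, one involution $z\mapsto v-z$ acts by $(1,-1,-1,-1)$, and fixes the plane $\vartheta_0=0$ pointwise. Choose $\tilde P\in f^{-1}(P)$ and put $e=2\tilde P-v$. Then $\varphi(\tilde P)=\varphi(v-\tilde P)$, and these two points differ by $e$. The point $2\tilde P$ is the image of $P$ in $Y/H^\perp$, and $NP\in H^\perp$. So $Ne=0$. As $f(e)=2P$, the order of $e$ is $N$.

Conversely, suppose that $\varphi(z)=\varphi(z+ce)$ with $c\not\equiv0$. Since $2cP\neq0$, \eqref{kummer} gives $z+ce=v'-z$ for some $v'\in\ker f$. So $\varphi(z)$ is fixed by a non--scalar diagonal matrix, and some $\vartheta_h$ vanishes at $z$. Moreover $2f(z)=-2cP$. Hence $cP\in\Theta+Y[2]$, and $c\equiv\pm1$.
\end{proof}

\subsection{Proof of Theorem \ref{A}} Choose $q\in\Q$ with $\eta=q\xi\in(\frac87,\frac65)$. Then $\xi_0=1/(\eta-1)$ lies in $(5,7)$. By Theorem \ref{main} and Propositions \ref{points} and \ref{finite}, we get $Z\subseteq X_0$ and $\ul_0$ with $\tau_{\ul_0}(\cI_Z)=\eta$. Let $N\geq16$ be a power of $2$ that kills $Z$. Take $S$, $L$, $e$ from Proposition \ref{surface}, and let $\ul_S$ be the class of $L$.

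The sheaf $\cI_0\otimes L$ is IT$_0$, and so is $\cI_{\{0,ce\}}\otimes L$ for $c\not\equiv0,\pm1$. By (F1), there is $\epsilon\in(0,1)$ such that these ideals are IT$_0$ when twisted by $t\ul_S$, for any rational $t>1-\epsilon$. Choose $c_3\in\Q$ with $1-\epsilon<c_3\eta<1$.

\underline{Step 1: the subgroup.} Let
\[
\Gamma=\Big\{u\in(\Z/N)^Z\ \Big|\ \sum_{z}u_z=0\Big\}.
\]
Write $\delta_z$ for the standard basis of $(\Z/N)^Z$, and put $u_I=\sum_{z\in I}u_z$ for $I\subseteq Z$. Let $X_1$ be the product of $X_0$ with $|\Gamma|$ copies of $S$ for each subset $I\subseteq Z$. Map $\Gamma$ to $X_1$ by sending $u$ to $\sum u_zz$ in $X_0$, and to $u_Ie$ in each copy of $S$ attached to $I$. This map is injective. Let $\ul_1$ be the product class which is $\ul_0$ on $X_0$ and $c_3\ul_S$ on each copy of $S$. We claim that
\begin{equation}\label{claim}
\tau_{\ul_1}(\cI_\Gamma)=\eta .
\end{equation}

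\underline{Step 2: the lower bound.} Let $s<\eta$ be close to $\eta$, and suppose that $\cI_\Gamma\langle s\ul_1\rangle$ is IT$_0$. By (F1), it stays IT$_0$ when we increase the class on each copy of $S$ to $\ul_S$.

Fix $z_0\in Z$, and consider the subset $Z'=\{\delta_z-\delta_{z_0}\mid z\in Z\}$ of $\Gamma$. It maps bijectively to $Z-z_0\subseteq X_0$. Its image in any copy of $S$ is one point, or two points differing by $e$. On each copy, choose a translate of $L$ whose linear system identifies this image to one point.

Let $W$ be any simple semihomogeneous bundle of class $s\ul_0$. Form its box product with the chosen translates. The dual fibres of this bundle at $Z'$ are independent. They are the spaces $W^\vee_{z-z_0}$, all tensored with one and the same line. Hence $\cI_Z\langle s\ul_0\rangle$ is IT$_0$, which contradicts $s<\eta$.

\underline{Step 3: the upper bound.} Call distinct $u,u'\in\Gamma$ \emph{adjacent} if $(u-u')_I\in\{0,\pm1\}$ for all $I$. Taking $I$ with one or two elements, we see that this means $u-u'=\delta_z-\delta_{z'}$ for some $z\neq z'$. Two distinct elements $\delta_z-\delta_{z'}$ and $\delta_w-\delta_{w'}$ of this form are adjacent only if $z=w$ or $z'=w'$. So a set of pairwise adjacent elements is contained in a translate of $\{\delta_z\}_{z\in Z}$ or of $\{-\delta_z\}_{z\in Z}$. In particular, it maps injectively into a translate of $Z$ or of $-Z$ in $X_0$.

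Let $s>\eta$ be close to $\eta$. A simple semihomogeneous bundle of class $s\ul_1$ is a box product of a bundle $W$ on $X_0$ with bundles on the copies of $S$. All of them are globally generated. Suppose that there is a non--trivial relation $\sum_{u\in\Gamma}w_u=0$ among its dual fibres.

Assume that $w_u$ and $w_{u'}$ are non--zero for two distinct, non--adjacent $u,u'$. Choose $I$ with $(u-u')_I\neq0,\pm1$, and a copy of $S$ attached to $I$ that has not yet been used. Let $V$ be the bundle on this copy. As $c_3s>1-\epsilon$, the subspaces $V^\vee_{u_Ie}$ and $V^\vee_{u'_Ie}$ of $H^0(V)^\vee$ meet only in zero. Replace the tensor factor $H^0(V)^\vee$ by its quotient by $V^\vee_{u'_Ie}$. This kills $w_{u'}$ but not $w_u$.

After fewer than $|\Gamma|$ such operations, we reach a non--trivial relation whose non--zero terms have pairwise adjacent indices. The tensor factor $H^0(W)^\vee$ has not been changed. In it, these terms lie in the dual fibres of $W$ at distinct points of a translate of $Z$ or of $-Z$. These fibres are independent because $s>\eta$. This contradiction shows that $\cI_\Gamma\langle s\ul_1\rangle$ is IT$_0$, and proves \eqref{claim}.

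\underline{Step 4: conclusion.} Put $X=X_1/\Gamma$. The ideal $\cI_0$ pulls back to $\cI_\Gamma$, and $\ul_1$ is the pull--back of an ample class $\ul_2\in N^1(X)_\Q$. By (F1), $\tau_{\ul_2}(\cI_0)=q\xi$. Choose $k\geq1$ such that $\ul=kq\,\ul_2$ is integral. Then $\beta(\ul)=\xi/k$.\qed

\subsection{Proof of Corollary \ref{D}} By Theorem \ref{A}, there is a polarization $\ul$ for which $\beta=\beta(\ul)$ is transcendental. Then $\beta<1$, so $L$ is globally generated. By \cite[\S8]{JP}, $\tau_{\ul}(M_L)=\beta/(1-\beta)$, and this number is transcendental.

Suppose that $h^1_{\cI_0}(t\ul)$ agrees with a polynomial on an interval $(\beta-\epsilon,\beta)$. This polynomial has rational coefficients, since it takes rational values at rational points. It vanishes at $\beta$, by the continuity of the rank functions (\cite[Theorem 3.2]{JP}). So it is zero. As $h^i_{\cI_0}(t\ul)=0$ for $i\geq2$ and $t>0$, this contradicts (F3).\qed

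\end{document}
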